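\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ls}{\lesssim}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[NLS in the optimal range of $H^s$]{Well-posedness and continuous dependence for the nonlinear Schr\"odinger equation in the optimal range of $H^s$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $i\partial_tu+\Delta u=\lambda_0u+\lambda_1|u|^\alpha u$ in $\R^N$ for an arbitrary power $\alpha>0$. We prove local existence, uniqueness and continuous dependence in $H^s$ whenever $\max\{1,\frac N2-\frac2\alpha\}\le s<\alpha+\frac72$, the critical case included, and we show that the lifespan does not depend on $s$. By a non-existence theorem of Pineau and Taylor, the upper bound is optimal when $\alpha$ is not an even integer.
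\end{abstract}
\maketitle
{\small {\bf Keywords:} Nonlinear Schr\"odinger equation; Continuous dependence; Critical regularity; Rough nonlinearity.}

\section{INTRODUCTION}

This paper deals with the Cauchy problem
\begin{equation}\label{nls}
i\partial_tu+\Delta u=\lambda_0u+F(u),\qquad u(0)=\phi\in H^s(\R^N),
\end{equation}
where $N\ge1$, $\lambda_0\in\C$, and $F:\C\to\C$ has degree $\alpha+1>1$ in the following sense.

\begin{defn}
Let $\mu>0$. A function $G$ on $\C=\R^2$, with values in a finite dimensional space, has \emph{degree} $\mu$ if $G(0)=0$, $G$ is smooth away from $0$, and $|D^kG(z)|\le C_k|z|^{\mu-k}$ for all $z\ne0$ and $k\ge0$.
\end{defn}

The model case is $F(u)=\lambda_1|u|^\alpha u$ with $\lambda_1\in\C$. Its scaling exponent is $s_c=\frac N2-\frac2\alpha$. Unless $\alpha$ is an even integer, $F$ has limited smoothness at the origin, and this restricts $s$ from above.

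Solutions were constructed by Cazenave and Weissler \cite{CW} and Kato \cite{K2} when $s\ge\max\{0,s_c\}$ and $\alpha>\lceil s\rceil-1$. Continuity of the flow in $H^s$ was proved by Cazenave, Fang and Han \cite{CFH1} for $0<s<\min\{1,N/2\}$. Dai, Yang and Cao \cite{DYC} proved it for $s>1$ or $s\ge N/2$, under the same condition $\alpha>\lceil s\rceil-1$, which forces $s<\alpha+1$. One can go higher by exchanging two space derivatives for one time derivative, as Kato \cite{K1} and Tsutsumi \cite{Ts} did in $H^2$. This idea was developed in \cite{P,UW,FH,W} and, for critical problems, in \cite{CFH2,NW1,NW2,TW}. These works concern the range $s<\min\{2\alpha+2,\alpha+3\}$; see the account in \cite{PT}. The strongest result known to us is due to Pineau and Taylor.

\begin{thm}[\cite{PT}]\label{PT}
Let $\lambda_0=0$ and $F(u)=\pm|u|^\alpha u$.

$(a)$ Problem \eqref{nls} is locally well-posed in $H^s$ if
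\[\max\{0,s_c\}<s<\min\{\alpha+\tfrac72,\,2\alpha+3\}.\]
When $N=1$, one may replace $2\alpha+3$ by $3\alpha+3$.

$(b)$ If $\alpha$ is not an even integer, there is $\phi\in C_c^\infty(\R^N)$ for which \eqref{nls} has no solution in $C([0,T],H^s)$, for any $T>0$ and any $s\ge\max\{s_c,\alpha+\frac72\}$.
\end{thm}

Three questions are left open in \cite{PT}: the range $2\alpha+3\le s<\alpha+\frac72$, which is nonempty for $\alpha<\frac12$; the critical case $s=s_c$; and a continuation criterion at low regularity. Our main result answers all three. As usual, a pair $(q,r)\in[2,\infty]^2$ is \emph{admissible} if $\frac2q+\frac Nr=\frac N2$ and $(q,r,N)\neq(2,\infty,2)$.

\begin{thm}\label{main}
Let $N\ge1$, $\alpha>0$, $\lambda_0\in\C$, let $F$ have degree $\alpha+1$, and assume
\begin{equation}\label{range}
\max\{1,s_c\}\le s<\alpha+\tfrac72 .
\end{equation}
For every $\phi\in H^s$, problem \eqref{nls} has a unique maximal solution $u\in C((-T_{min},T_{max}),H^s)$. Moreover:

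$(i)$ $T_{min}$ and $T_{max}$ are lower semicontinuous functions of $\phi\in H^s$.

$(ii)$ If $\phi_k\to\phi$ in $H^s$ and $[-S,T]\subset(-T_{min}(\phi),T_{max}(\phi))$, then the corresponding solutions converge to $u$ in $C([-S,T],H^s)$. They also converge in $L^q((-S,T),B^s_{r,2})$ for every admissible pair with $s<\alpha+3+\frac1r$.

$(iii)$ $T_{min}$ and $T_{max}$ are the same as the maximal times in $H^{\max\{1,s_c\}}$. If $s>s_c$ and $T_{max}<\infty$, then $\|u(t)\|_{H^s}\to\infty$ as $t\uparrow T_{max}$, and likewise for $T_{min}$.
\end{thm}

The range $\max\{0,s_c\}\le s<1$ is covered by \cite{Ts,CW,K2,CFH1,DYC}, with uniqueness in a Strichartz class. Together with Theorem \ref{PT}$(b)$, this gives a complete classification.

\begin{cor}
Let $\lambda_0=0$ and $F(u)=\pm|u|^\alpha u$, where $\alpha>0$ is not an even integer, and let $s\ge\max\{0,s_c\}$. Then \eqref{nls} is locally well-posed in $H^s(\R^N)$ if and only if $s<\alpha+\frac72$.
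\end{cor}

Part $(iii)$ and the global theory in $H^1$ (see \cite{C}, and \cite{CKSTT,RV,V} for the energy-critical power) give the next corollary.

\begin{cor}
If $\alpha>0$ and $(N-2)\alpha\le4$, the equation $i\partial_tu+\Delta u=|u|^\alpha u$ is globally well-posed in $H^s(\R^N)$ for all $1\le s<\alpha+\frac72$.
\end{cor}

\begin{rem}
For $N=23$ and $\alpha=\frac14$ we have $s_c=2\alpha+3=\frac72$, so the range in Theorem \ref{PT}$(a)$ is empty. Theorem \ref{main} gives all $\frac72\le s<\frac{15}4$.
\end{rem}

\begin{rem}
In the range $s<\alpha+1$, the restriction on $r$ in $(ii)$ is void. The paper \cite{DYC} allows $F$ to be less smooth away from the origin than we do, and it also gives conditions for Lipschitz dependence. We do not extend these two features.
\end{rem}

We now describe the proof. Put $p=\alpha+1$. Following \cite{PT}, we split the part of $F(u)$ with spatial frequency $K$ according to its time frequency. Where the time frequency is much smaller than $K^2$, the equation is elliptic, and one needs $F(u)\in H^{s-2}$. This holds for $s-2<p+\frac12$. The gain of $\frac12$ over the H\"older regularity of $F$ goes back to Bourdaud and Meyer \cite{BM} and Oswald \cite{O}, and was brought to \eqref{nls} in \cite{PT}. For the remaining, low modulation part one needs $s/2$ time derivatives of $F(u)$, and the same argument in the time variable stops at $s=2p+1$.

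The new ingredient is a use of the equation on the zero set of $u$. If $u=0$ and $\partial_tu\ne0$ at some point, then $\nabla^2u\neq0$ there. Hence $\nabla u$ is small only on a thin set. Away from this set, the singularity of $F(u)$ is much narrower in $x$ than $1/K$, and the projection to frequency $K$ averages it out. Proposition \ref{key} turns this into a gain of half a derivative. The low modulation threshold rises to $2p+\frac32$, which exceeds $p+\frac52$ for every $p>1$. To reach $s=s_c$ we use scale invariant estimates, and we never cut off the nonlinearity in time. Continuity of the flow is obtained from frequency envelopes, a device due to Tao \cite{T}.

Section 2 contains the notation, two estimates near the zero set of a function, and the linear theory. In Section 3 we prove Theorem \ref{main}, treating the low modulation estimate in four cases.

\section{Notation and preliminary knowledge}

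\subsection{Some notation}
We assume \eqref{range} from now on, and set
\[p=\alpha+1,\quad\kappa=\min\{\alpha,1\},\quad\LL=\Delta-\lambda_0,\quad n=2s+\frac4\alpha,\quad r_0=2+\frac4n .\]
Thus $n>2$ and $n\ge N$, with $n=N$ exactly when $s=s_c$. We shall treat the problem as if it were critical in dimension $n$. The interval $I=[0,T]$ always has length at most $1$. If $G$ has degree $\mu$, then $D^kG$ has degree $\mu-k$ for $k<\mu$, and
\begin{equation}\label{holder}
|G(z)-G(z')|\ls(|z|+|z'|)^{\mu-\beta}|z-z'|^\beta,\qquad\beta=\min\{\mu,1\}.
\end{equation}

Let $\chi_0$ be a smooth radial function equal to $1$ on the unit ball and supported in the ball of radius $2$. The multiplier $P_{\le\lambda}$ has symbol $\chi_0(\xi/\lambda)$, and $P_{>\lambda}=1-P_{\le\lambda}$. Frequencies $K,L,M$ range over $\{1,2,4,\dots\}$. We put $P_1=P_{\le1}$ and $P_M=P_{\le M}-P_{\le M/2}$ for $M\ge2$. The parabolic projections $\Pi_M$ on $\R^{1+N}$ are defined in the same way from the symbols $\chi_0(\xi/M)\chi_0(\xi_0/M^2)$, where $\xi_0$ is dual to $t$. We always write
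\[\tau=K^{-2},\qquad K'=K/32 .\]
Finally, $\A_hf(t,x)$ is the mean of $f(t,\cdot)$ over the ball $B(x,h)$, and $\Delta_y^m$ is the $m$-th difference in $x$ with step $y$.

\subsection{Basic harmonic analysis}
Besides the inequalities of Bernstein and Littlewood--Paley, we use Peetre's maximal inequality \cite[Chapter 1]{Tr}. If $f$ on $\R^m$ has Fourier support in a fixed ball and $f^*(y)=\sup_{y'}|f(y+y')|\langle y'\rangle^{-m-1}$, then
\begin{equation}\label{peetre}
\|f^*\|_{L^\nu}\ls\|f\|_{L^\nu}\quad(1\le\nu\le\infty),\qquad(\nabla^kf)^*\ls f^* .
\end{equation}
In any space $L^q_tL^r_x$ with $q,r\ge1$ we have the standard bounds
\begin{equation}\label{jackson}
\|P_{>K'}f\|\ls_m\sup_{|y|\le1/K}\|\Delta_y^mf\|,\qquad\|P_Kf\|\ls\|\A_{1/K}|f|\| .
\end{equation}
If $K\ge2$ and $k\le4$, then $P_K\prod_{i\le k}P_{\le K'}f_i=0$, and therefore
\begin{equation}\label{product}
P_K(f_1\cdots f_k)=\sum_{i=1}^kP_K\Big(f_1\cdots f_{i-1}\,(P_{>K'}f_i)\prod_{j>i}P_{\le K'}f_j\Big).
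\end{equation}

\subsection{Estimates near the zero set}
The first lemma is a form of the one-dimensional gain found in \cite{BM,O,PT}. We prove it by an iteration of Campanato type.

\begin{lem}\label{oned}
Let $\partial$ be a coordinate derivative on $\R^m$ and $1\le\nu<\infty$. Let $f=\sum f_i$ be a finite sum of vector valued functions with $\|\partial^jf_i\|_{L^\nu}\le M_i^jA_i$ for $j=0,1,2$, where $M_i\ge1$. Then for $0<\beta<1/\nu$ and $\ell>0$,
\begin{equation}\label{hard}
\NN(f,\ell):=\|\one_{\{|f|\le\ell|\partial f|\}}\partial f\|_{L^\nu}\ls\ell^\beta\sum_iM_i^{1+\beta}A_i .
\end{equation}
Consequently, if $\nu=p\rho$ with $\rho\ge1$, and $0<a<\min\{b,1/\rho\}$, then
\begin{equation}\label{soft}
\big\||\partial f|^p\min\{1,\ell|\partial f|/|f|\}^b\big\|_{L^\rho}\ls\ell^a\Big(\sum_iM_i^{1+a/p}A_i\Big)^p .
\end{equation}
\end{lem}

\begin{proof}
Comparing $|\partial f|$ with $|\partial g|+|g|/\ell$ at each point, we find
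\begin{equation}\label{perturb}
\NN(f+g,\ell)\le2\NN(f,2\ell)+2\|\partial g\|_{L^\nu}+2\ell^{-1}\|g\|_{L^\nu}.
\end{equation}
Next, for $\lambda\ge\ell$ we claim that
\begin{equation}\label{onestep}
\NN(f,\ell)\le C(\ell/\lambda)^{1/\nu}\NN(f,4\lambda)+C\lambda\|\partial^2f\|_{L^\nu}.
\end{equation}
Cut each line in the direction of $\partial$ into intervals $\mathcal J$ of length $\lambda$. Let $\mathbf v$ be a value of $\partial f$ of maximal modulus on $\mathcal J$. If $\int_{\mathcal J}|\partial^2f|\ge|\mathbf v|/2$, then $\int_{\mathcal J}|\partial f|^\nu\ls\lambda^\nu\int_{\mathcal J}|\partial^2f|^\nu$. Otherwise $\partial f\cdot\mathbf v\ge|\mathbf v|^2/2$ on $\mathcal J$, so $\mathcal J\cap\{|f|\le\ell|\mathbf v|\}$ has length at most $4\ell$. If this set is nonempty, then $|f|\le2\lambda|\mathbf v|\le4\lambda|\partial f|$ on all of $\mathcal J$. Summing over the intervals and integrating in the other variables gives \eqref{onestep}.

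Put $\NN_0(\ell)=\NN(\sum_{M_i\ell\le1}f_i,\ell)$ and $A=\sum M_i^{1+\beta}A_i$. Let $0<\theta<\frac18$. By \eqref{onestep} with $\lambda=\ell/(8\theta)$, followed by \eqref{perturb},
\[\NN_0(\ell)\le C\theta^{1/\nu}\NN_0(\ell/\theta)+C_\theta\ell^\beta A .\]
Choose $\theta$ with $C\theta^{1/\nu}\le\theta^\beta/2$. Since $\NN_0(\ell)=0$ for $\ell>1$, iteration gives $\NN_0(\ell)\ls\ell^\beta A$. One more use of \eqref{perturb} proves \eqref{hard}. The left side of \eqref{soft} is at most $C\sum_{j\ge0}2^{-jb}\NN(f,2^j\ell)^p$, so \eqref{soft} follows with $\beta=a/p$.
\end{proof}

Splitting according to the largest partial derivative, we may replace $\partial f$ by $\nabla f$ in both estimates. The next result is the key to the range $s\ge2\alpha+3$.

\begin{prop}\label{key}
Let $1<\rho<2$, $\nu=p\rho$, $C_0\ge1$ and $0<h\le\ell$. Let $w:\R^{1+N}\to\C$ satisfy $\B:=\sum_MM^{2+\frac3{2p}}\|\Pi_Mw\|_{L^\nu}<\infty$, and put
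\[E=\{\,|w|\le\ell^2|\partial_tw|,\ \ 0<|\partial_tw|\le C_0|\nabla^2w|\,\}.\]
Then
\[\|\A_h(|\partial_tw|^p\one_E)\|_{L^\rho(\R^{1+N})}\ls_{C_0}(\ell/h)^{1/2}\,\ell^{3/2}\,\B^p .\]
\end{prop}

\begin{proof}
We may assume that $\ell$ is an integer power of $2$. Write $B=|\partial_tw|$, $H=|\nabla^2w|$, $w_M=\Pi_Mw$, and $|z|=|t|^{1/2}+|x|$ for $z=(t,x)$. By \eqref{peetre} and parabolic scaling, there are functions $g_M$ with $\|g_M\|_{L^\nu}\ls\|w_M\|_{L^\nu}$ such that
\[g_M(z')\sim g_M(z),\quad|\partial_t^j\nabla^kw_M(z')|\ls M^{2j+k}g_M(z)\qquad\text{if }|z-z'|\le1/M .\]
For $\lambda\in\{\ell,2\ell,4\ell,\dots\}$ put
\[S_\lambda=\sum_{M\le1/\lambda}w_M,\qquad\Omega_\lambda=\lambda^2\sum_{M\le1/\lambda}M^4g_M,\qquad\Omega_*=\sum_{M>1/\ell}M^2g_M .\]
Then
\begin{equation}\label{Omega}
\|\Omega_\lambda\|_{L^\nu}\ls\lambda^{\frac3{2p}}\B,\qquad\|\Omega_*\|_{L^\nu}\ls\ell^{\frac3{2p}}\B,
\end{equation}
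and
\begin{equation}\label{fourth}
|\partial_t^j\nabla^kS_\lambda(z')|\ls\lambda^{2-2j-k}\Omega_\lambda(z)\qquad\text{if }2j+k\ge4,\ |z-z'|\le\lambda .
\end{equation}

\emph{(a) A stopping scale.} Let $\epsilon_0=(1-\rho/2)/(2\nu)$, and let $\eta>0$ be small. In (a)--(c) the implicit constants do not depend on $\eta$. By \eqref{Omega}, the part of $E$ where $\Omega_*>\eta B$ gives an acceptable contribution, and we remove it. For the remaining points $z$ consider the conditions
\begin{gather}
\Omega_\lambda(z)\le\eta(\ell/\lambda)^{\epsilon_0}B(z),\label{st1}\\
\lambda|\nabla\partial_tS_\lambda(z)|\le\eta B(z),\qquad\lambda|\nabla^3S_\lambda(z)|\le\eta H(z).\label{st2}
\end{gather}
Condition \eqref{st1} cannot hold for all $\lambda$, since then $B\ls\Omega_*+\sum_\lambda\Omega_\lambda\ls\eta B$. Let $E_\lambda$ be the set of points for which $\lambda$ is the smallest scale where \eqref{st1} or \eqref{st2} fails. If $z\in E_\lambda$ and $\ell\le\lambda'\le\lambda$, then $\sum_{M>1/\lambda'}M^2g_M(z)\ls\eta B(z)$. Hence
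\begin{equation}\label{tail}
|\partial_t^j\nabla^k(w-S_{\lambda'})(z)|\ls\eta(\lambda')^{2-2j-k}B(z),\qquad2j+k\le2 .
\end{equation}

\emph{(b) Two points of $E_\lambda$.} Let $\lambda\ge4\ell$, and let $z$ and $z'=z+(\theta,y)$ belong to $E_\lambda$, with $|z-z'|\le\lambda/2$. Write $B=B(z)$ and $H=H(z)$. Let $\lambda'$ be the smallest scale with $\lambda'\ge\max\{\ell,|z-z'|\}$, and let $S=S_{\lambda'}$. Conditions \eqref{st1} and \eqref{st2} hold at the scale $\lambda'<\lambda$. So by \eqref{fourth}, at distance at most $\lambda'$ from $z$ we have
\[\lambda'|\nabla\partial_tS|+(\lambda')^2\big(|\partial_t^2S|+|\nabla^2\partial_tS|\big)\ls\eta B,\qquad\lambda'|\nabla^3S|\ls\eta H .\]
Apply Taylor's formula to $S$, first in $x$ and then in $t$, and use \eqref{tail} at both points. This gives first
\begin{equation}\label{two0}
|\partial_tw(z')-\partial_tw(z)|\ls\eta B,\qquad|\nabla^2w(z')-\nabla^2w(z)|\ls\eta H .
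\end{equation}
Since $\lambda'\ls\ell+|\theta|^{1/2}+|y|$ and $|w(z)|+|w(z')|\ls\ell^2B$, it gives next
\begin{gather}
|\nabla w(z')-\nabla w(z)-\nabla^2w(z)y|\ls\eta H(\ell+|y|)+\eta B|\theta|^{1/2},\label{two1}\\
|\partial_tw(z)\theta+\nabla w(z)\cdot y|\ls\ell^2B+H|y|^2+\eta B|\theta| .\label{two2}
\end{gather}

\emph{(c) The size of $E_\lambda$.} Let $\lambda\ge4\ell$ again. For $\theta=0$ and $|y|\le2h$, \eqref{two2} confines $y$ to a slab of width $C\ell^2H/|\nabla w(z)|$. Thus
\begin{equation}\label{density}
\A_{2h}(B^p\one_{E_\lambda})\ls\frac\ell h\,B^p\min\Big\{1,\frac{\ell H}{|\nabla w|}\Big\}\qquad\text{on }E_\lambda .
\end{equation}
Partition $\R^{1+N}$ into congruent parabolic cubes $Q$ of diameter $c_0\lambda$, where $c_0$ is small. For $\ell'\ge\ell$ let $D=E_\lambda\cap Q\cap\{|\nabla w|\le\ell'H\}$. We claim that
\begin{equation}\label{measure}
|D|\ls|Q|(\ell/\lambda)^2\min\{1,\ell'/\lambda\}.
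\end{equation}
By \eqref{two0}, there is a coordinate vector $e_j$ with $|\nabla^2w\,e_j|\gtrsim H$ on $D$. Take two points of $D$ for which $y$ is parallel to $e_j$. From \eqref{two1} and \eqref{two2},
\[|y|\ls\ell'+\eta(B/H)|\theta|^{1/2},\qquad B|\theta|\ls H(\ell'+|y|)^2 .\]
Since $B\le C_0H$, these imply $|y|\ls\ell'+\eta(\ell'+|y|)$, that is, $|y|\ls\ell'$. If $y=0$, then \eqref{two2} gives $|\theta|\ls\ell^2$. Fubini's theorem now proves \eqref{measure}.

For $f\ge0$ we have
\[\int(\A_hf)^\rho=\int f\,\A_h\big[(\A_hf)^{\rho-1}\big]\ls\int f\,(\A_{2h}f)^{\rho-1}.\]
Use this with \eqref{density} and \eqref{measure}. As $1<\rho<2$, the sum of $(\ell/\ell')^{\rho-1}\min\{1,\ell'/\lambda\}$ over dyadic $\ell'\ge\ell$ is $O((\ell/\lambda)^{\rho-1})$. Therefore
\begin{equation}\label{cubes}
\|\A_h(B^p\one_{E_\lambda})\|_{L^\rho}^\rho\ls(\ell/h)^{\rho-1}(\ell/\lambda)^{1+\rho}\sum_Q|Q|\sup_{E_\lambda\cap Q}B^\nu .
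\end{equation}
For $\lambda\le2\ell$ this inequality is trivial.

\emph{(d) Summation.} Now $\eta$ is fixed. Let $z\in E_\lambda\cap Q$. If \eqref{st1} fails at $z$, then $B(z)\ls(\lambda/\ell)^{\epsilon_0}\inf_Q\Omega_\lambda$. Otherwise \eqref{st2} fails. Then, by \eqref{tail}, for $f=\partial_tS_\lambda$ or for $f=\nabla^2S_\lambda$ we have
\[B(z)+|f(z)|+\Omega_\lambda(z)\ls\lambda|\nabla f(z)| .\]
If $c_0$ is small, \eqref{fourth} shows that $|\nabla f|\sim|\nabla f(z)|$ and $|f|\le C\lambda|\nabla f|$ on all of $Q$. By \eqref{hard} with $\beta=\frac1{2p}<\frac1\nu$, and since $p>1$,
\[\lambda\|\one_{\{|f|\le C\lambda|\nabla f|\}}\nabla f\|_{L^\nu}\ls\lambda^{1+\frac1{2p}}\sum_{M\le1/\lambda}M^{3+\frac1{2p}}\|w_M\|_{L^\nu}\le\lambda^{\frac3{2p}}\B .\]
Together with \eqref{Omega}, this bounds the sum in \eqref{cubes} by $C(\lambda/\ell)^{\epsilon_0\nu}\lambda^{3\rho/2}\B^\nu$. Since $1+\rho-\epsilon_0\nu>3\rho/2$, the $\rho$-th roots of \eqref{cubes} can be summed over $\lambda\ge\ell$. As $(\rho-1)/\rho<1/2$, the proposition follows.
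\end{proof}

\subsection{Properties of the Schr\"odinger group}
On $I$, the group $e^{it\LL}=e^{-i\lambda_0t}e^{it\Delta}$ satisfies the Strichartz estimates \cite{KT}. That is, if $(i\partial_t+\LL)\zeta=f_1+f_2$, then
\[\|\zeta\|_{L^qL^r}\ls\|\zeta(0)\|_{L^2}+\|f_1\|_{L^1L^2}+\|f_2\|_{L^{\tilde q'}L^{\tilde r'}}\]
for admissible pairs $(q,r)$ and $(\tilde q,\tilde r)$. Put $r_1=\frac{2n}{n-2}$. Since $n\ge N$ and $|I|\le1$, either pair may also be $(r_0,r_0)$ or $(2,r_1)$.

Fix $\varphi\in C_c^\infty(-1,1)$ with $\int\varphi=1$ and $\int t\varphi=\int t^2\varphi=0$. The measures $\psi^1=\delta_0-\varphi$ and $\psi^2=\varphi'''$ annihilate polynomials of degree at most $2$. We write $\varphi_\tau=\tau^{-1}\varphi(\cdot/\tau)$, and similarly for other kernels, and $*$ denotes convolution in $t$. Let $I^\circ=[\tau,T-\tau]$, which may be empty.

\begin{lem}\label{linear}
Let $K$ be large in terms of $\lambda_0$. Let $f\in C^1(I,L^2)$ have Fourier support in $\{K/2\le|\xi|\le2K\}$, and let $(i\partial_t+\LL)\zeta=f$ with $\zeta(0)=0$. Put
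\[\mathcal R=\tau\|f\|_{L^\infty L^2}+\sum_{i=1,2}\|\psi^i_\tau*f\|_{L^{r_0'}(I^\circ\times\R^N)}.\]
Then for every admissible pair $(q,r)$,
\begin{align*}
\|\zeta\|_{L^qL^r}&\ls\mathcal R+\tau\|f\|_{L^qL^r},\\
\tau\|\partial_t\zeta\|_{L^{r_0}_{t,x}}&\ls\mathcal R+\min\{\tau\|f\|_{L^{r_0}_{t,x}},\,\tau^2\|\partial_tf\|_{L^{r_0}_{t,x}}\}.
\end{align*}
\end{lem}

\begin{proof}
On the given frequencies, $\LL^{-1}$ is convolution with a kernel of $L^1$ norm $O(\tau)$. Put $f_0=\varphi_\tau*(\one_If)$ and $\zeta_1=\sum_{j=0}^2\LL^{-j-1}(-i\partial_t)^jf_0$. Then $\|\zeta_1\|_{L^qL^r}\ls\tau\|f\|_{L^qL^r}$, and $\zeta_2=\zeta-\zeta_1$ solves
\[(i\partial_t+\LL)\zeta_2=f-f_0+\LL^{-3}(-i\partial_t)^3f_0,\qquad\|\zeta_2(0)\|_{L^2}\ls\mathcal R .\]
On $I^\circ$ we have $f-f_0=\psi^1_\tau*f$ and $\tau^3\partial_t^3f_0=\psi^2_\tau*f$. The set $I\setminus I^\circ$ has length at most $2\tau$, so there the source is $O(\mathcal R)$ in $L^1L^2$. Hence all Strichartz norms of $\zeta_2$ are $O(\mathcal R)$, and the first estimate follows.

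For the second, write
\[i\partial_t\zeta=-\LL\zeta_2+(f-f_0)-\sum_{j=1,2}\LL^{-j}(-i\partial_t)^jf_0 .\]
The terms other than $\LL\zeta_2$ are $O(\|f\|_{L^{r_0}_{t,x}})$ in $L^{r_0}_{t,x}$. Their norm over $I^\circ$ is also $O(\tau\|\partial_tf\|_{L^{r_0}_{t,x}})$. By Bernstein's inequality, their norm over $I\setminus I^\circ$ is at most $C\tau^{1/r_0}K^{n(1/2-1/r_0)}\|f\|_{L^\infty L^2}=C\|f\|_{L^\infty L^2}$.
\end{proof}

We have $H^s\subset L^{n\alpha/2}$ and $H^1\subset L^{r_1}$, and $\frac1{r_1'}=\frac1{r_1}+\frac2n$. Thus $F$ is continuous from $H^s$ to $L^{r_1'}\subset H^{-1}$, which gives \eqref{nls} a meaning for $u\in C(I,H^s)$. The following standard argument gives uniqueness in that class.

\begin{lem}\label{stable}
There is $\eta_0>0$ with the following property. Let $u_1,u_2\in C(I,H^s)$ satisfy $\|u_j\|_{L^\infty H^s}\le A$, $\|P_{>K}u_j\|_{L^\infty H^s}\le\eta_0$, and
\[(i\partial_t+\LL)(u_1-u_2)=J(F(u_1)-F(u_2))+f,\]
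where $J$ is some $P_{\le L}$ or the identity. Then
\[\|u_1-u_2\|_{L^\infty L^2}\le C(A,K)\big(\|u_1(0)-u_2(0)\|_{L^2}+\|f\|_{L^2L^{r_1'}}\big).\]
\end{lem}

\begin{proof}
We have $|F(u_1)-F(u_2)|\le(V_1+V_2)|u_1-u_2|$, where $\|V_1\|_{L^\infty L^{n/2}}\ls\eta_0^\alpha$ and $V_2\le C(A,K)$. Apply the Strichartz estimates in $L^\infty L^2\cap L^2L^{r_1}$. The first term is absorbed in $L^2L^{r_1'}$, and the second is absorbed in $L^1L^2$ on short subintervals.
\end{proof}

\section{PROOF OF THEOREM \ref{main}}

It is enough to consider $t\ge0$, because $\overline{u(-t)}$ solves an equation of the same kind. Fix an admissible pair $(q,r)$ with $s<p+2+\frac1r$. The pair $(\infty,2)$ always qualifies.

\medskip
\noindent\textbf{Step 1. Function spaces and the a priori bound.}
Given a pair $(\bar q,\bar r)$, a weight $\mu>0$ and an index $\sigma\ge-2\mu/\alpha$, put
\[X^\sigma_\mu=L^{\bar q/\beta}(I,L^{\bar r/\beta}),\qquad\beta=\frac2n\Big(\sigma+\frac{2\mu}\alpha\Big),\qquad X^\sigma=X^\sigma_1 .\]
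We write $Y$, $Z$, $W$ in place of $X$ for the pairs $(r_0,r_0)$, $(\infty,2)$, $(q,r)$, respectively. In H\"older's inequality both weights and indices add. Note that
\[X^s=L^{\bar q}L^{\bar r},\qquad X^{-2/\alpha}=L^\infty_{t,x},\qquad X^\sigma_p=X^{\sigma+2},\qquad Y^s_p=L^{r_0'}_{t,x}.\]

Let $s_1=s$ if $s\le2$, and $s_1=\max\{s-\frac1{n+1},\frac{s+2}2\}$ if $s>2$. In the second case $n>4p/\alpha$, so $s-s_1<\alpha/(4p)$. Thus in both cases
\[s/p<s_1\le s,\qquad s-s_1<\kappa .\]
If $s>2$, we also have
\begin{equation}\label{s1}
0<s_1-2<p+\frac{s_1+2/\alpha}{n+2}.
\end{equation}
Indeed, if $s_1=s-\frac1{n+1}$, the fraction equals $\frac12-\frac1{n+1}$, and \eqref{s1} follows from $s<p+\frac52$. Otherwise $s_1-2<1$. The fraction in \eqref{s1} is the reciprocal of the exponent of $Y^{s_1}$.

Let $\delta>0$ be small, and put $\epsilon=\frac{\delta(n-N)}{s(n+2)}$ and $\epsilon'=\epsilon(ps_1-s)/\alpha$. Then $0\le\epsilon'\le\epsilon s_1<\delta$, and $\epsilon'>0$ exactly when $s>s_c$. For $\phi\ne0$ define
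\begin{gather*}
c_M=\sum_{M'}\min\Big\{\frac M{M'},\frac{M'}M\Big\}^\delta(M')^s\|P_{M'}\phi\|_{L^2},\\
\tilde c_M=M^{-\epsilon'}c_M,\qquad\omega_M(\sigma)=M^{-\sigma-\epsilon\max\{s_1-\sigma,0\}}c_M .
\end{gather*}
In the critical case, simply $\tilde c_M=c_M$ and $\omega_M(\sigma)=M^{-\sigma}c_M$. The map $\phi\mapsto(c_M)$ is Lipschitz from $H^s$ to $\ell^2$, and $c_M/c_K\le\max\{M/K,K/M\}^\delta$. Hence
\begin{equation}\label{sums}
\begin{split}
\sum_{M\le K}M^k\omega_M(\sigma)&\ls K^k\omega_K(\sigma)\quad\text{if }k>\sigma,\\
\sum_{M>K}M^k\omega_M(\sigma)&\ls K^k\omega_K(\sigma)\quad\text{if }k<\sigma,
\end{split}
\end{equation}
provided $\delta$ is small compared with $|k-\sigma|$. We use only finitely many indices, all chosen in terms of $N,\alpha,s,r$, and $\delta$ is fixed after them. The function $\log\omega_K(\sigma)$ is concave in $\sigma$, and
\begin{equation}\label{omega}
\begin{gathered}
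\omega_K(\sigma/p)^p\le K^2\omega_K(\sigma+2)\tilde c_K^\alpha\le K^{-\sigma}c_K\tilde c_K^\alpha\quad(0\le\sigma\le s),\\
\omega_K(\sigma)\le K^{-\sigma}\tilde c_K\quad(\sigma\le0).
\end{gathered}
\end{equation}

We shall often lower an index as follows. Suppose $f$ has Fourier support in $\{|\xi|\le2M\}$ and
\[\|f\|_{X^{\sigma_0}}\le A_0M^{-\sigma_0}c_M,\qquad\|f\|_{Z^{\sigma_1}}\le A_1M^{-\sigma_1}c_M,\]
where $\sigma_0\ge s_1$ and $s\le\sigma_1\le n-2/\alpha$. Bernstein's inequality gives $\|f\|_{L^\infty_{t,x}}\ls A_1M^{2/\alpha-(n-N)/2}c_M$. By interpolation,
\begin{equation}\label{lower}
\|f\|_{X^\sigma}\ls A_0^\beta A_1^{1-\beta}\omega_M(\sigma),\qquad\beta=\frac{\sigma+2/\alpha}{\sigma_0+2/\alpha},\quad-\frac2\alpha\le\sigma\le\sigma_0 .
\end{equation}

Let $J=P_{\le L}$, and consider the approximate problem
\begin{equation}\label{approx}
(i\partial_t+\LL)u=JF(u),\qquad u(0)=J\phi .
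\end{equation}
This is an ordinary differential equation in the space of $L^2$ functions with Fourier support in $\{|\xi|\le2L\}$. Its solution $u=u^L$ is $C^2$ in time with values in every $H^k$, and it exists as long as its $L^2$ norm stays bounded. Put $u_M=P_Mu$, $\zeta_M=P_M(u-e^{it\LL}J\phi)$, and
\[\tn f_M=M^s(\|f\|_{Z^s}+\|f\|_{W^s})+M^{s_1}\|f\|_{Y^{s_1}}+M^{s-2}\|\partial_tf\|_{Y^s}.\]

\begin{prop}\label{apriori}
For every $R$ there is $\eta>0$, and then for every $K_0$ there is $T>0$, with the following property. If
\[\sum_M\tilde c_M^2\le R^2,\qquad\sum_{M>K_0}\tilde c_M^2\le\eta^2,\]
then every $u^L$ exists on $[0,T]$ and satisfies $\tn{u_M}_M\ls c_M$ for all $M$.
\end{prop}

The free evolution satisfies this bound by the Strichartz estimates and \eqref{lower}. The norms $\tn{\zeta_M}_M$ are continuous in $T$ and vanish at $T=0$, and they are zero for $M>2L$. So it suffices to assume
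\begin{equation}\label{boot}
\tn{\zeta_M}_M\le c_M\quad\text{for all }M
\end{equation}
and to improve $c_M$ to $c_M/2$. This is done in Steps 2--4. There, implicit constants may depend on $R$, but not on $K,K_0,L,T$ or $\eta$. The letter $\vartheta$ denotes a positive constant which may decrease from line to line.

By \eqref{boot} and \eqref{lower}, for $X\in\{Y,Z,W\}$,
\begin{equation}\label{u0}
\|u_M\|_{X^\sigma}\ls\omega_M(\sigma),\qquad-2/\alpha\le\sigma\le s_1 .
\end{equation}
The finite exponents of $Y^0$ and $Z^0$ exceed $2$. So the Littlewood--Paley inequality, with the inequalities of Bernstein and H\"older for $M\le K_0$, gives
\begin{equation}\label{small}
\|u\|_{Y^0}+\|u\|_{Z^0}\ls1,\qquad\|u\|_{Y^0}\ls\eta+C(K_0)T^\vartheta .
\end{equation}
We put $\varepsilon_K=\tilde c_K+\|u\|_{Y^0}$.

\medskip
\noindent\textbf{Step 2. The elliptic estimates.}
Fix $K$, and write
\[w=P_{\le K}u,\qquad v=u-w .\]
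We say that $f$ has \emph{type} $(\mu,\sigma)$, in the family $X$, if $\|f\|_{X^\sigma_\mu}\ls\omega_K(\sigma/\mu)^\mu$. Suppose that $f_i$ has type $(1,\sigma)$ for all $\sigma$ in an interval $\Sigma_i$, which we call its \emph{range}. By H\"older's inequality and the concavity of $\log\omega_K$, a product $\prod|f_i|^{\beta_i}$ with $\beta_i\ge0$ has type $(\sum\beta_i,\sigma)$ for all $\sigma$ in the range $\sum\beta_i\Sigma_i$. More generally, types add under multiplication.

Fix an integer $m\ge p+3$, and put
\[a_k(t,x)=K^{-k}\sup_{|y|\le m/K}|\nabla^kw(t,x+y)|,\qquad0\le k\le m .\]
By \eqref{peetre}, \eqref{sums} and \eqref{u0}, we have the ranges
\begin{equation}\label{ranges0}
a_k:\ (-2/\alpha,\min\{k,s_1\}),\qquad v:\ (0,s_1].
\end{equation}

\begin{lem}\label{comp}
Let $G$ have degree $\mu$, and let $0<\sigma<s_1$. Assume that both exponents of $X^\sigma_\mu$ are at least $1$, and let $\rho$ be the spatial one. Suppose that $\sigma<\mu$, or that $\mu=p$ and $\sigma<p+1/\rho$. Then $G(u)-G(w)$, $P_{>K'}G(w)$ and $P_{>K'}G(u)$ have type $(\mu,\sigma)$.
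\end{lem}

\begin{proof}
By \eqref{holder}, $|G(u)-G(w)|$ is bounded by $C|v|^\mu$ if $\mu\le1$, and by $C|v|^\mu+C|w|^{\mu-1}|v|$ if $\mu>1$. The range of each term contains $\sigma$. By \eqref{jackson}, it remains to estimate $\Delta^m_yG(w)$ for $|y|\le1/K$. With $A=\sum_{k=0}^ma_k$ we have
\begin{equation}\label{faa}
|\Delta_y^mG(w)|\ls\sum_{k=1}^mA^\mu(a_k/A)^{m/k}.
\end{equation}
This is trivial if $a_k\gtrsim A$ for some $k\ge1$. Otherwise $|w|\sim A$ on $B(x,m/K)$, and \eqref{faa} follows from the chain rule.

The $k$-th term is at most $A^{\mu-\beta}a_k^\beta$, where $\beta=\min\{\mu,m/k\}$. Its range is $(-2\mu/\alpha,\beta\min\{k,s_1\})$. The upper endpoint is at least $\min\{\mu,s_1\}$. If $\mu=p$ and $k\ge2$, it is at least $\min\{2p,s_1\}$.

So only the case $\mu=p$, $k=1$, $p\le\sigma<p+1/\rho$ is left. Since $a_1\le K^{-1}|\nabla w|+ma_2$, this term is bounded by a multiple of the term with $k=2$ plus a multiple of
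\[K^{-p}|\nabla w|^p\min\{1,K^{-1}|\nabla w|/|w|\}.\]
Choose $a$ with $\sigma-p<a<1/\rho$. Apply \eqref{soft} at each fixed time, and then take the norm in time. By \eqref{sums} and \eqref{u0}, the result is at most
\[CK^{-p-a}\Big(\sum_{M\le K}M^{1+a/p}\|u_M\|_{X^{\sigma/p}}\Big)^p\ls\omega_K(\sigma/p)^p .\qedhere\]
\end{proof}

\begin{lem}\label{ell}
$(a)$ For $(X,\sigma)=(Z,s)$, $(W,s)$ and $(Y,s_1)$,
\[\tau\|P_KF(u)\|_{X^\sigma}\ls K^{-\sigma}c_K\tilde c_K^\alpha .\]

$(b)$ For $X\in\{Y,Z\}$ and $-2/\alpha\le\sigma\le s$, we have $\|\partial_tu_M\|_{X^\sigma}\ls M^2\omega_M(\sigma)$.

$(c)$ If $s>2$, then $\tau^2\|P_K\partial_tF(u)\|_{Y^s}\ls K^{-s}c_K\varepsilon_K^\vartheta$. Moreover, $\|\partial_t^2u_M\|_{Y^\sigma}\ls M^4\omega_M(\sigma)$ for $-2/\alpha\le\sigma\le s$.
\end{lem}

\begin{proof}
$(a)$ Let $s>2$. We apply Lemma \ref{comp} with $G=F$ and index $\sigma-2$, and then \eqref{omega}. The hypothesis of that lemma holds in $Z$ because $s<p+\frac52$, in $W$ by the choice of $(q,r)$, and in $Y$ by \eqref{s1}. If $s\le2$, we apply it with the index $\min\{\frac12,\frac2\alpha\}$ and then use \eqref{lower}. For $K=1$ no projection is needed, since $F(u)$ itself has these types by \eqref{u0}.

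$(b)$ The bound in $Y^s$ follows from \eqref{boot}, and the bound in $Z^s$ follows from \eqref{approx} and $(a)$. Now use \eqref{lower}.

$(c)$ Choose $\sigma$ with $\max\{2,s-2\}<\sigma<\min\{s,2+\alpha\}$. Then choose $\sigma'$ with $\sigma-2<\sigma'<\min\{\alpha,s_1,\sigma\}$. For $K\ge2$, \eqref{product} gives
\[P_K\partial_tF(u)=P_K\big(P_{>K'}DF(u)\,P_{\le K'}\partial_tu\big)+P_K\big(DF(u)\,P_{>K'}\partial_tu\big).\]
Let $X\in\{Y,Z\}$. By Lemma \ref{comp}, $P_{>K'}DF(u)$ has type $(\alpha,\sigma')$. By $(b)$, $\tau P_{\le K'}\partial_tu$ has type $(1,\sigma-\sigma')$, and $\tau P_{>K'}\partial_tu$ has type $(1,\sigma)$. Hence
\[\tau^2\|P_K\partial_tF(u)\|_{X^{\sigma+2}}\ls K^{-\sigma-2}c_K\big(\tilde c_K^\alpha+\|u\|_{X^0}^\alpha\big).\]
This also holds for $K=1$, since $\|\partial_tu\|_{X^\sigma}\ls c_1$. As $s<\sigma+2\le n-2/\alpha$, we may apply \eqref{lower}, which proves the first claim. The second follows from \eqref{lower}, $(b)$ and the identity $\partial_t^2u_M=i\LL\partial_tu_M-iJP_M\partial_tF(u)$.
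\end{proof}

In the family $Y$ we now have the further ranges
\begin{equation}\label{ranges1}
\begin{gathered}
\tau^j\partial_t^jw:\ (-2/\alpha,\min\{2j,s\}),\qquad\tau^jP_{>K'}\partial_t^jw:\ (-2/\alpha,s],\\
\tau\partial_tv:\ (2,s].
\end{gathered}
\end{equation}
Here $j=1$, or $j=2$ and $s>2$.

\medskip
\noindent\textbf{Step 3. The low modulation estimate.}
Call a function \emph{negligible} if its norm in $L^{r_0'}(I^\circ\times\R^N)$ is at most $CK^{-s}c_K\varepsilon_K^\vartheta$. By \eqref{omega}, every function of type $(p,s)$ in the family $Y$ is negligible.

\begin{lem}\label{res}
If $2\le K\le2L$ and $\psi\in\{\psi^1,\psi^2\}$, then $\psi_\tau*P_KF(u)$ is negligible.
\end{lem}

\begin{proof}
By the moment conditions, $\psi=\chi''$ and $\chi=\tilde\chi'$, where $\chi'$, $\chi$ and $\tilde\chi$ are bounded and supported in $[-1,1]$. All norms below are taken for $t\in I^\circ$. For $|\theta|\le\tau$ we write $f_\theta=f(\cdot+\theta)$. Note that $w_\theta-w$ has the same range as $\tau\partial_tw$. We distinguish four cases:
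\begin{center}
\begin{tabular}{ll}
Case I. $1\le s\le2$; & Case II. $s>2$ and $p>3$;\\
Case III. $2<s<2p+1$ and $p\le3$; & Case IV. $s\ge2p+1$.
\end{tabular}
\end{center}

\medskip
\noindent\emph{Case I.} Here $s_1=s$, so $\|F(u)-F(w)\|_{Y^s_p}\ls\|u\|_{Y^0}^\alpha K^{-s}c_K$. By Taylor's formula and \eqref{holder}, $|\psi_\tau*F(w)|$ is bounded by $C|w|^\alpha|\psi_\tau*w|$ plus an average over $\theta$ of
\[C(|w|+|w_\theta|)^{\alpha-\kappa}|w_\theta-w|^{1+\kappa}.\]
The range of this product has upper endpoint $(1+\kappa)s>s$, so it is negligible. It remains to show that $\|\psi_\tau*w\|_{Y^s}\ls K^{-s}c_K$.

We have
\[\|F(u_\theta)-F(u)\|_{Y^{5/2}}\ls\|u\|_{Y^0}^\alpha\|u_\theta-u\|_{Y^{1/2}}\ls K^{-1/2}c_K .\]
By Lemma \ref{ell}$(a)$ and \eqref{lower}, it follows that for $M\le K$
\[\|P_M(F(u_\theta)-F(u))\|_{Y^s}\ls(M/K)^\vartheta M^{2-s}c_M,\]
where $\vartheta$ does not depend on $\delta<\frac14$. By \eqref{approx} and Lemma \ref{ell}$(b)$, the function $(\partial_tu_M)_\theta-\partial_tu_M$ satisfies the same bound. Since $\psi_\tau*u_M=\tau(\chi')_\tau*\partial_tu_M$ and $\int\chi'=0$, we obtain
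\[\|\psi_\tau*u_M\|_{Y^s}\ls(M/K)^{2+\vartheta}M^{-s}c_M .\]
Summing over $M\le K$ completes Case I.

\medskip
\noindent\emph{Two reductions for $s>2$.} First we replace $u$ by $w$. Put $U=F(u)-F(w)=\int_0^1DF(w+\beta v)v\,d\beta$. By \eqref{holder},
\[|U_\theta-U|\ls(|w_\theta|+|v|+|v_\theta|)^\alpha|v_\theta-v|+(|w|+|w_\theta|+|v|)^{\alpha-\kappa}|w_\theta-w|^\kappa|v| .\]
The first term has norm at most $C\|u\|_{Y^0}^\alpha\,\tau\|\partial_tv\|_{Y^s}$, so it is negligible by \eqref{ranges1}. The second has type $(p,s)$, because $2\kappa+s_1>s$. Since $\psi$ has mean zero, $\psi_\tau*U$ is negligible.

Second, let $k\le3$ and $k<p$. We claim that
\begin{equation}\label{multi}
P_K\big(D^kF(w)(f_1,\dots,f_k)\big)\ \text{ is negligible, even on all of } I,
\end{equation}
when $(f_1,\dots,f_k)$ is $(\tau^2\partial_t^2w)$, $(\tau\partial_tw,\tau^2\partial_t^2w)$ or $(\tau\partial_tw,\tau\partial_tw,\tau\partial_tw)$. Use \eqref{product}. If $P_{>K'}$ falls on some $f_i$, give that factor the index $s$ and the others the index $0$. This yields the bound $C\|u\|_{Y^0}^{p-k}K^{-s}c_K\tilde c_K^{k-1}$. If $P_{>K'}$ falls on $D^kF(w)$, use Lemma \ref{comp} with $\mu=p-k$. The range of the product then has a negative lower endpoint, and its upper endpoint is
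\[\min\{p-k,s_1\}+\min\{4,s\}+2(k-1)\quad(k=1,2),\qquad\min\{p-3,s_1\}+6\quad(k=3).\]
This exceeds $s$, because $s<p+3$ and $s<s_1+1$. So \eqref{multi} holds.

By \eqref{multi} with $k=1$, it now suffices to show that $P_K\Gamma$ is negligible, where
\[\Gamma=\psi_\tau*F(w)-\tau^2\chi_\tau*\big(DF(w)\partial_t^2w\big).\]
If $p>3$, or if $w(\cdot,x)$ has no zero in $[t-\tau,t+\tau]$, then at $(t,x)$
\begin{equation}\label{Gamma}
\Gamma=\tau^3\tilde\chi_\tau*\Big(D^3F(w)(\partial_tw,\partial_tw,\partial_tw)+2D^2F(w)(\partial_tw,\partial_t^2w)\Big).
\end{equation}

\medskip
\noindent\emph{Case II.} The conclusion follows from \eqref{Gamma} and \eqref{multi}.

\medskip
\noindent\emph{A further reduction for $p\le3$.} Put
\[b=\tau|\partial_tw|,\qquad e=\tau\int_{-\tau}^\tau|(\partial_t^2w)_\theta|\,d\theta,\qquad A=|w|+b+e .\]
For $|\theta|\le\tau$, both $|w_\theta-w|$ and $\tau|(\partial_tw)_\theta|$ are at most $b+e$. If $|w|>2(b+e)$, then \eqref{Gamma} gives $|\Gamma|\ls A^{p-3}(b+e)^3+A^{p-2}(b+e)e$. Otherwise the definition of $\Gamma$ gives $|\Gamma|\ls(b+e)^p$. In both cases
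\[|\Gamma|\ls\Lambda+A^{\alpha-\kappa}(b+e)^\kappa e,\qquad\Lambda:=b^3(|w|+b)^{p-3}.\]
The last product has type $(p,s)$, since $2\kappa+\min\{4,s\}>s$ when $\alpha\le2$. By \eqref{jackson}, it remains to prove that $\A_{1/K}\Lambda$ is negligible.

Let $\nu=pr_0'$, so that $Y^{s/p}=L^\nu_{t,x}$. Extend each $u_M$ to $t>T$ by
\[\chi_0(M^2(t-T))\big(u_M(T)+(t-T)\partial_tu_M(T)\big),\]
and similarly to $t<0$. Extend $w=\sum_{M\le K}u_M$ accordingly. The extensions are $C^1$ in time, and
\begin{equation}\label{ext}
\|\partial_t^ju_M\|_{L^\nu(\R^{1+N})}\ls M^{2j}\omega_M(s/p),\qquad j=0,1,2 .
\end{equation}
On $I$ this is \eqref{u0} and Lemma \ref{ell}. Outside $I$, the $Z^s$ bounds for $u_M$ and $\partial_tu_M$ give the bound $M^{2j-2/\nu+N(1/2-1/\nu)-s}c_M$. This is at most $M^{2j}\omega_M(s/p)$, because $\epsilon\le\frac{n-N}{n+2}$.

\medskip
\noindent\emph{Case III.} If $p\ge\frac52$, then $s<2p$, so $\Lambda\le b^p$ has type $(p,s)$. If $p<\frac52$, then $\Lambda\le b^p\min\{1,b/|w|\}^{1/2}$. Choose $a\in(0,\frac12)$ with $2p+2a>s$. Apply \eqref{soft} with $\partial=\partial_t$, $\rho=r_0'$, $\ell=\tau$, and with the frequencies $M^2$. By \eqref{ext} and \eqref{sums},
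\[\|\Lambda\|_{L^{r_0'}}\ls\tau^{p+a}\Big(\sum_{M\le K}M^{2+2a/p}\omega_M(s/p)\Big)^p\ls\omega_K(s/p)^p .\]

\medskip
\noindent\emph{Case IV.} Now $p<\frac32$ and $3<s<4$, and
\begin{equation}\label{room}
2p<s<p+\tfrac52<2p+\tfrac32 .
\end{equation}
Let $C_0=2\sqrt N$. Write $\Lambda=\Lambda_1+\Lambda_2$, where $\Lambda_1$ is the restriction of $\Lambda$ to the set $\{|\partial_tw|\le C_0|\nabla^2w|\}$.

By \eqref{ext}, $\|\Pi_{M'}u_M\|_{L^\nu}\ls\min\{1,(M/M')^4\}\omega_M(s/p)$. Since $s/p<2+\frac3{2p}<4$, the quantity $\B$ of Proposition \ref{key} satisfies
\[\B\ls K^{2+\frac3{2p}}\omega_K(s/p).\]
Let $E^{(j)}$ be the set $E$ of that proposition for $\ell=2^j/K$. Then
\[\Lambda_1\ls\sum_{j\ge0}4^{j(p-3)}\tau^p|\partial_tw|^p\one_{E^{(j)}} .\]
Proposition \ref{key} with $\rho=r_0'$ and $h=1/K$ yields
\[\|\A_{1/K}\Lambda_1\|_{L^{r_0'}}\ls\sum_{j\ge0}4^{j(p-2)}K^{-2p-\frac32}\B^p\ls\omega_K(s/p)^p .\]

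For $\Lambda_2$ we use the equation. On $I$,
\[i\partial_tw+\Delta w=\lambda_0w+F(w)+\mathcal E,\qquad\mathcal E=(P_{\le K}J-1)P_{>K'}F(u)+F(u)-F(w),\]
where we used $K\le2L$. Where $\Lambda_2\ne0$ we have $|\Delta w|\le\frac12|\partial_tw|$, and hence $|\partial_tw|\ls|w|+|w|^p+|\mathcal E|$. Since $\Lambda\le\min\{b^p,b^2|w|^{p-2}\}$, it follows that
\[\Lambda_2\ls|\tau\mathcal E|^p+\tau^2|w|^p+\tau^2|w|^{3p-2}.\]
We check that each term is negligible.

By \eqref{room}, $0<\frac sp-2<p+\frac1{2p}<p+\frac1\nu$. So Lemma \ref{comp} shows that $\mathcal E$ has type $(p,\frac sp-2)$. By \eqref{omega}, $\tau\mathcal E$ has type $(1,s/p)$, and $|\tau\mathcal E|^p$ has type $(p,s)$.

Next, since $s<4$ and $\delta$ is small,
\[\tau^2\|w\|_{Y^{s/p}}^p\ls K^{-4}\omega_1(s/p)^p\ls\omega_K(s/p)^p .\]

Finally, $Y^s_p=Y^{s-4}_{3p-2}$, and $\sigma=\frac{s-4}{3p-2}$ lies in $(-2/\alpha,0)$. By \eqref{ranges0} and \eqref{omega}, the last term has norm
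\[\tau^2\|w\|_{Y^\sigma}^{3p-2}\ls K^{-s}\tilde c_K^{3p-2}\le K^{-s}c_K\tilde c_K^{3\alpha}.\]
This proves Lemma \ref{res}.
\end{proof}

\noindent\textbf{Step 4. Proof of Proposition \ref{apriori}.}
We may assume that $K_0\ge2$ and that Lemma \ref{linear} applies for $K>K_0$. Let $K_0<K\le2L$, and put $f=JP_KF(u)$, so that $(i\partial_t+\LL)\zeta_K=f$ and $\zeta_K(0)=0$. Lemmas \ref{linear}, \ref{ell} and \ref{res} give
\[\|\zeta_K\|_{Z^s}+\|\zeta_K\|_{W^s}+\tau\|\partial_t\zeta_K\|_{Y^s}\ls K^{-s}c_K\varepsilon_K^\vartheta .\]
Here the minimum in Lemma \ref{linear} is estimated by Lemma \ref{ell}$(a)$ if $s\le2$, and by Lemma \ref{ell}$(c)$ if $s>2$. By the equation, $\tau\|\partial_t\zeta_K\|_{Z^s}$ obeys the same bound. So \eqref{lower} gives $\tau\|\partial_t\zeta_K\|_{Y^{s_1}}\ls K^{-s_1}c_K\varepsilon_K^\vartheta$. Since $\zeta_K=\LL^{-1}(f-i\partial_t\zeta_K)$, Lemma \ref{ell}$(a)$ and \eqref{small} now yield
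\[\tn{\zeta_K}_K\ls c_K\varepsilon_K^\vartheta\ls c_K\big(\eta+C(K_0)T^\vartheta\big)^\vartheta .\]

For $K\le K_0$, Lemma \ref{ell}$(a)$ gives
\[T^{-1}\|\zeta_K\|_{L^\infty L^2}+\|\partial_t\zeta_K\|_{L^\infty L^2}\ls C(K_0)c_K .\]
Hence $\tn{\zeta_K}_K\ls C(K_0)T^{1/r_0}c_K$, by the inequalities of Bernstein and H\"older.

Choose first $\eta$ small in terms of $R$, and then $T$ small in terms of $R$ and $K_0$. Then $\tn{\zeta_K}_K\le c_K/2$ for all $K$. This improves \eqref{boot} and proves the proposition. \qed

\medskip
\noindent\textbf{Step 5. Conclusion.}

\emph{Existence and uniqueness.} Every $\phi\in H^s$ satisfies the hypothesis of Proposition \ref{apriori} for some $R$ and $K_0$. The functions $u^L$ are then bounded in $C(I,H^s)$, and $\|P_{>K}u^L\|_{L^\infty H^s}\to0$ as $K\to\infty$, uniformly in $L$. For $L'>L$, \eqref{jackson} gives
\[\|(P_{\le L}-P_{\le L'})F(u^{L'})\|_{L^\infty L^{r_1'}}\ls\sup_{|y|\le1/L}\|\Delta_yu^{L'}\|_{L^\infty H^1},\]
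which tends to $0$ as $L\to\infty$. By Lemma \ref{stable}, $(u^L)$ is a Cauchy sequence in $C(I,L^2)$, and hence in $C(I,H^s)$. The limit $u$ solves \eqref{nls} and satisfies
\begin{equation}\label{envelope}
\|P_Mu\|_{L^\infty L^2}+\|P_Mu\|_{L^qL^r}\ls M^{-s}c_M .
\end{equation}
Any function in $C(I,H^s)$ has uniformly small high frequencies, so Lemma \ref{stable} also gives uniqueness. Thus there is a unique maximal solution.

\emph{Proof of $(i)$ and $(ii)$.} Let $T^*<T_{max}(\phi)$. The set $u([0,T^*])$ is compact in $H^s$, and $\phi\mapsto(\tilde c_M)$ is Lipschitz into $\ell^2$. So one choice of $R$, $K_0$ and $T$ serves all data in a neighborhood of this set.

Let $\phi_k\to\phi$ in $H^s$, and let $u^{(k)}$ be the corresponding solutions. For large $k$ they exist on $[0,T]$. The envelopes $(c_M(\phi_k))$ converge in $\ell^2$. So by \eqref{envelope} and Minkowski's inequality, $P_{>K}u^{(k)}\to0$ as $K\to\infty$ in $L^\infty H^s\cap L^qB^s_{r,2}$, uniformly in $k$. Lemma \ref{stable} gives $u^{(k)}\to u$ in $L^\infty L^2$. By Bernstein's inequality, $P_{\le K}u^{(k)}\to P_{\le K}u$ in $L^\infty H^s\cap L^qB^s_{r,2}$ for each $K$. Hence $u^{(k)}\to u$ in both spaces on $[0,T]$. Finitely many steps of length at most $T$ cover $[0,T^*]$, which proves $(i)$ and $(ii)$.

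\emph{Proof of $(iii)$.} For $\max\{1,s_c\}\le\sigma\le s$, let $T^\sigma$ be the maximal time of the solution in $H^\sigma$. By uniqueness, $T^\sigma$ is nonincreasing in $\sigma$. We apply the above results with $\sigma$ in place of $s$.

If $0<\delta'<\delta$ and the data lie in $H^{\sigma+\delta'}$, then $(M^{\delta'}c_M)\in\ell^2$. So by \eqref{envelope}, each of the steps above preserves this regularity. Hence $T^{\sigma+\delta'}=T^\sigma$ whenever $\sigma+\delta'\le s$.

If $\sigma>s_c$, then $0<\epsilon'<\delta$, and
\[\|M^{\epsilon'/2}\tilde c_M\|_{\ell^2}\ls\|\phi\|_{H^{\sigma-\epsilon'/2}} .\]
The time in Proposition \ref{apriori} then depends only on this norm. So if $T^\sigma<\infty$, we must have $\|u(t)\|_{H^{\sigma-\epsilon'/2}}\to\infty$ as $t\uparrow T^\sigma$. This proves the blow-up alternative. It also shows that $T^{\sigma'}=T^\sigma$ for $\sigma'$ slightly smaller than $\sigma$.

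Thus $\sigma\mapsto T^\sigma$ is locally constant on $[\max\{1,s_c\},s]$, and therefore constant. The proof of Theorem \ref{main} is complete. \qed

\end{document}
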